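\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
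\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Character bounds over finite rings]{Character bounds for general linear groups over finite commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a power saving bound for the irreducible characters of $\GL_n(R)$, $n\ge3$, which is uniform in $n$ and in the finite commutative local ring $R$. If the image $\bar g$ of $g$ over the residue field has support $s$, then $|\chi(g)|\le\chi(1)^{1-cs/n^2}$ with an absolute constant $c>0$. The one exception, which is necessary, occurs when the residue characteristic is $2$ and $\bar g^2$ is scalar. The saving $s/n^2$ has the correct order both for $s=1$ and for $s=n/2$. In particular the saving $s/n$, proved by Larsen and Tiep over finite fields, fails over rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

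The character ratio of an irreducible complex character $\chi$ of a finite group at an element $g$ is the number $\chi(g)/\chi(1)$. For a matrix group over a finite field, its size is governed by the support $\supp(g)$, the codimension of a largest eigenspace of $g$ over the algebraic closure. After work of Gluck \cite{Gl}, Bezrukavnikov--Liebeck--Shalev--Tiep \cite{BLST} and Guralnick--Larsen--Tiep \cite{GLT}, it was proved by Larsen and Tiep \cite{LT} that
\begin{equation}\label{e:LT}
|\chi(g)|\le\chi(1)^{1-\kappa\supp(g)/n}
\end{equation}
for all irreducible characters and all elements of $\SL_n(\mathbb F_q)$, $n\ge3$, with an absolute constant $\kappa>0$.

This paper determines what becomes of \eqref{e:LT} when the field is replaced by an arbitrary finite commutative ring. The resulting groups include the congruence quotients of arithmetic groups, of compact $p$-adic groups and of the universal lattices $\SL_n(\Z[x_1,\dots,x_d])$. Their irreducible characters have not been classified, and the methods behind \eqref{e:LT} are not available for them. Already for quotients of $p$-adic rings, Glazer and Hendel \cite[\S1.3]{GH} name the absence of a theory of character bounds as one of two main obstacles in the study of word measures. For general rings it is not clear, even when $n$ is fixed, that there should be a power saving independent of the ring.

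It suffices to treat a local ring $R$. Let $p$ be its residue characteristic and let $\bar g$ be the reduction of $g\in\GL_n(R)$ modulo the maximal ideal $J$. Our main result (Theorem \ref{t:main}) is that for $n\ge3$ every irreducible character of $\GL_n(R)$ satisfies
\begin{equation}\label{e:main}
|\chi(g)|\le\chi(1)^{1-c\supp(\bar g)/n^2},
\end{equation}
unless $p=2$ and $\bar g^2$ is scalar. The constant $c>0$ is absolute. Nothing is assumed about the residue field, the length of $R$ or the number of generators of $J$. The same bound holds for $\SL_n(R)$ if $p\nmid n$.

Both differences between \eqref{e:LT} and \eqref{e:main} are forced (Theorem \ref{t:examples}). For odd $p$ there are characters of arbitrarily large degree with $\chi(g)\ge\chi(1)^{1-5/n^2}$ at an element of support $1$, and others with $\chi(g)\ge\chi(1)^{1-5/n}$ at an involution of support $n/2$. For $p=2$, the character ratio at an involution can stay bounded away from zero while $\chi(1)\to\infty$.

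The main work concerns an irreducible representation $\theta$ of the kernel $K$ of reduction modulo $J$. We first pass from $g$ to commutators $z=[g,h]$ with $h-1$ of rank one, so that $z-1$ takes values in a plane. The conjugacy class of such an element contains a coset $U_zz$ of an abelian unipotent subgroup. The character is constant on this coset, and hence
\begin{equation}\label{e:const}
|\tr\theta(z)|=\Big|\frac1{|U_z|}\sum_{y\in U_z}\tr\theta(yz)\Big|\le\dim\theta^{U_z}.
\end{equation}
If the character ratio at $g$ is large, then \eqref{e:const} produces, for many vectors $t$, an ideal $I_t$ of small index and an eigenvector for the matrices $1+a$ with $a$ taking values in $JI_tt$. The ideals and eigenvectors attached to different $t$ are at first unrelated. We compare them by an intertwining argument, and Nakayama's lemma then gives an upper bound for $\dim\theta$. When $\bar g$ has a quadratic minimal polynomial, one Gorenstein quotient of $R$ escapes this argument. It is controlled by an orthogonality relation, which is the only place where the prime $2$ matters.

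Several ingredients come from earlier work. Averaging over a coset on which the character is constant, as in \eqref{e:const}, is used by Kim--Shin--Templier \cite{KST} to obtain a power saving for supercuspidal characters of $p$-adic groups, and in \cite{BLST} for finite reductive groups. The passage to commutators is a quantitative form of a lemma of Bekka \cite[Lemma 16]{Be}. In place of the orbit method, which does not apply to $K$ in general, we use the two-sided orbits of Diaconis--Isaacs \cite{DI}. Finally \eqref{e:LT} itself is used to handle the residue field; over a field our bound is weaker than that one.

We do not know of an earlier power saving that is uniform in the ring. Principal series of $\GL_n$ over finite commutative rings were constructed by Crisp--Meir--Onn \cite{CMO}. On the qualitative side, Lavi--Levit \cite{LL} classify the characters of elementary groups over Noetherian rings in the stable range, and Levit--Slutsky--Vigdorovich \cite{LSV} prove that normalized characters of many higher rank lattices tend to zero away from the center. Analogues of \eqref{e:LT} for compact Lie groups are studied in \cite{AGL,AGKL}.

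\subsection*{Notation and Conventions}
Throughout, $R$ is a finite commutative local ring with maximal ideal $J$ and residue field $k$, of order $q$ and characteristic $p$. A bar denotes reduction modulo $J$. We fix a nontrivial additive character $\psi$ of $k$. For an ideal $I\subset J$ put $\ell(I):=\log_q[J:I]$, so that $\ell(I\cap I')\le\ell(I)+\ell(I')$.

Let $n\ge3$ and $V:=R^n$. Elements of $V$ are columns and elements of $V^*$ are rows; thus $\sigma v\in R$ and $v\sigma\in\End(V)$ for $v\in V$, $\sigma\in V^*$. A summand means a direct summand, which is necessarily free, and $\perp$ denotes its annihilator in the dual module. We put $K:=1+J\End(V)$. We fix $g\in\GL_n(R)$ and write
\[
s:=\supp(\bar g)\le n-1,\qquad m:=\lceil s/2\rceil .
\]
Commutators are $[g,h]:=ghg^{-1}h^{-1}$, so that
\begin{equation}\label{e:comm}
[g,1+x]-1=(gxg^{-1}-x)(1+x)^{-1}.
\end{equation}
Representations are finite dimensional and unitary. The normalized character of $\tau\ne0$ is $\ph_\tau:=\tr\tau/\dim\tau$.

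\section{Traces and algebra groups}

In this section we collect the tools taken from the literature, in the form in which they will be used.

\subsection{Averages over commutators}
Let $H\subset Q$ be subgroups of $\GL_n(R)$ with $gHg^{-1}\subset Q$. For a representation $\tau$ of $Q$ define
\[
F_\tau(H):=\frac1{|H|}\sum_{h\in H}\ph_\tau([g,h]).
\]
This number does not change when $\tau$ is twisted by a character of the determinant. If $Q'\subset Q$ contains $H$ and $gHg^{-1}$, then $F_\tau(H)$ is the average of the numbers $F_\rho(H)$ over the irreducible constituents $\rho$ of $\tau|_{Q'}$, weighted by dimension and multiplicity. The next lemma is a variant of \cite[Lemma 16]{Be}.

\begin{lem}\label{l:F}\
\begin{enumerate}
\item[(i)] We have $0\le F_\tau(H)\le F_\tau(H')\le1$ for every subgroup $H'\subset H$.
\item[(ii)] If $g\in Q$, then $|\ph_\tau(g)|^2\le F_\tau(H)$.
\item[(iii)] If $X\subset H$ is nonempty and $\ph_\tau([g,h^{-1}h'])=0$ for all distinct $h,h'\in X$, then $F_\tau(H)\le1/|X|$.
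\item[(iv)] Suppose that $F_\tau(H)\neq0$ and $h\in H$. If $\tau(h)$ and $\tau(ghg^{-1})$ are scalars, then they are equal.
\end{enumerate}
\end{lem}

\begin{proof}
Give $\End(\tau)$ the Hilbert--Schmidt inner product, normalized so that $\|1\|=1$. The group $H$ acts unitarily by $h\cdot A:=\tau(ghg^{-1})A\tau(h)^{-1}$. If $e_H$ is the orthogonal projection onto the invariants, then $F_\tau(H)=\langle e_H1,1\rangle=\|e_H1\|^2$. This gives (i). It also gives (ii), because $\tau(g)$ is an invariant unit vector. In (iii) the vectors $h\cdot1$, $h\in X$, are orthonormal. Their mean has squared norm $1/|X|$ and projects to $e_H1$. In (iv) the element $h$ acts on $\End(\tau)$ by the quotient of the two scalars, and it fixes $e_H1\ne0$.
\end{proof}

\subsection{Two-sided orbits}\label{s:orbits}
Let $\fq$ be a finite nilpotent ring and $Q:=1+\fq$. We let $Q$ act on the space $\C[Q]$ of functions by right translation. The functions $f_\xi(x):=\xi(x-1)$, where $\xi$ runs over the additive characters of $\fq$, form a basis of $\C[Q]$. They satisfy
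\begin{equation}\label{e:translate}
f_\xi(x(1+a)y)=f_\xi(xy)\,\xi(xay)\qquad(x,y\in Q,\ a\in\fq).
\end{equation}
Let $\cM_\xi$ be the subrepresentation generated by $f_\xi$. By \eqref{e:translate}, its dimension is the number of distinct characters $a\mapsto\xi(a)\xi(ab)$ with $b\in\fq$. By duality for finite abelian groups,
\begin{equation}\label{e:dimM}
\dim\cM_\xi=[\fq:\{a\in\fq\mid\xi(a\fq)=1\}].
\end{equation}
The characters of the $\cM_\xi$ are the supercharacters of \cite{DI}. Since $\fq$ need not be an algebra over a field, we prove the one fact about them that we need.

\begin{lem}\label{l:orbit}
Let $\tau$ be an irreducible representation of $Q$. There is an additive character $\xi$ of $\fq$ with the following properties.
\begin{enumerate}
\item[(i)] $\tau$ embeds in $\cM_\xi$.
\item[(ii)] Let $\eta$ be a character of an additive subgroup $\fb\subset\fq$. Suppose that there is $v\neq0$ with $\tau(1+b)v=\eta(b)v$ for all $b\in\fb$. Then there are $x,y\in Q$ such that $\xi(xby)=\eta(b)$ for all $b\in\fb$.
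\end{enumerate}
\end{lem}

\begin{proof}
The $\cM_\xi$ span $\C[Q]$, so one of them contains a copy of $\tau$. The left translates of this copy span the space of matrix coefficients of $\tau$. By \eqref{e:translate}, the function $a\mapsto\langle\tau(1+a)v,v\rangle$ is therefore a linear combination of the characters $a\mapsto\xi(xay)$. Restrict to $\fb$ and use linear independence of characters.
\end{proof}

\subsection{The residue field}

\begin{thm}[{Larsen--Tiep \cite[Theorem A and \S\S5--6]{LT}}]\label{t:LT}
There is an absolute constant $\kappa\in(0,1]$ such that $|\chi(z)|\le\chi(1)^{1-\kappa\supp(z)/n}$ for every $n\ge3$, every finite field $k$, every irreducible character $\chi$ of $\SL_n(k)$ and every $z\in\SL_n(k)$.
\end{thm}

A nontrivial representation of $\SL_n(k)$ is nontrivial on the unipotent radical $k^{n-1}$ of the stabilizer of a line, and $\SL_{n-1}(k)$ permutes the nontrivial characters of this radical transitively. So its dimension is at least $q^{n-1}-1\ge q^{n/2}$. Hence every representation $\pi$ of $\SL_n(k)$ without nonzero invariant vectors satisfies
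\begin{equation}\label{e:field}
|\ph_\pi(z)|\le q^{-\kappa\supp(z)/2}.
\end{equation}

\section{Preliminary lemmas on congruence subgroups}

\subsection{Lemmas on $\bar g$}

\begin{lem}\label{l:ti}
There are $t_1,\dots,t_m\in V$ such that the $2m$ vectors $\bar t_i,\ \bar g\bar t_i$ are linearly independent.
\end{lem}

\begin{proof}
Take a maximal family with this independence property, of size $m_0$, and let $Z\subset\bar V$ be the span of the $2m_0$ vectors. We must show that $s\le2m_0$. This is clear if $\dim\bar V/Z\le1$, so assume otherwise. By maximality, for each $v\notin Z$ there is $\alpha(v)\in k$ with $\bar gv\equiv\alpha(v)v\pmod Z$. Considering $v+v'$ shows that $\alpha(v)=\alpha(v')$ whenever $v,v'$ are independent modulo $Z$. Thus $\alpha$ is constant, $(\bar g-\alpha)\bar V\subset Z$, and $s\le\dim Z$.
\end{proof}

We fix such vectors $t_1,\dots,t_m$ from now on. If $t\in V$ and $\bar t,\bar g\bar t$ are independent, we write
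\[
P_t:=Rt\oplus Rgt .
\]
Call a column $t$ \emph{regular} if $\bar t,\bar g\bar t,\bar g^2\bar t$ are independent, and define regular rows in the same way. Call a column $t$ and a row $\sigma$ \emph{linked} if one of $\sigma g^{-1}t$, $\sigma t$, $\sigma gt$ is a unit.

\begin{lem}\label{l:linked}
Suppose that the minimal polynomial of $\bar g$ has degree at least $3$.
\begin{enumerate}
\item[(i)] The regular columns span $V$, and the regular rows span $V^*$.
\item[(ii)] For a regular column $t$ and a regular row $\sigma$, there are a regular row $\sigma'$ and a regular column $t'$ such that consecutive terms of $t,\sigma',t',\sigma$ are linked.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a divisor of the minimal polynomial which is minimal among those of degree at least $3$. It has at most three distinct irreducible factors, and $X$ is not one of them. The $k[X]$-module $\bar V$ maps onto $k[X]/(f)$, and every column which maps to a unit is regular. The powers of $X$ are units and span $k[X]/(f)$, so the regular columns span $V$. The proportion of units is at least $(2/3)^3$ if $q\ge3$. If $q=2$, there is at most one linear factor and the proportion is at least $\frac12(\frac34)^2$. In both cases the regular columns have density greater than $2q^{-3}$. The same applies to rows.

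The rows not linked to a given regular column have density $q^{-3}$, and symmetrically. So there is a regular row $\sigma'$ linked to $t$, and then a regular column $t'$ linked to both $\sigma'$ and $\sigma$.
\end{proof}

\subsection{Column subgroups}
For a summand $W\subset V$ and an ideal $I\subset J$ put
\[
\fq_W(I):=\Hom(V,IW),\qquad Q_W(I):=1+\fq_W(I),\qquad U_W(I):=1+\Hom(V/W,IW).
\]
We omit $I$ when $I=J$, and write $Q_t$ for $Q_{Rt}$. Thus $Q_V=K$. The abelian group $U_W(I)$ is the kernel of the surjection $Q_W(I)\to1+I\End(W)$ given by restriction to $W$. Both $Q_W(I)$ and $U_W(I)$ are normalized by the stabilizer of $W$. For $x,y\in\GL_n(R)$ we have
\begin{equation}\label{e:move}
x\,\fq_W(I)\,y=\fq_{xW}(I).
\end{equation}

\begin{lem}\label{l:dim}
Let $w_1,\dots,w_r$ be a basis of $W$ and let $I_1,\dots,I_r\subset J$ be ideals. If a character $\xi$ of $\fq_W$ is trivial on each $\fq_{Rw_j}(JI_j)$, then $\log_q\dim\cM_\xi\le r\sum_j\ell(I_j)$.
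\end{lem}

\begin{proof}
Each $a\in\fq_W$ is uniquely $\sum_jw_j\sigma_j$ with $\sigma_j\in JV^*$. If $\sigma_j(W)\subset I_j$ for all $j$, then $a\fq_W\subset\sum_j\fq_{Rw_j}(JI_j)$. These elements $a$ form a subgroup of index $\prod_j[J:I_j]^r$. Now apply \eqref{e:dimM}.
\end{proof}

\begin{defn}
Let $\theta$ be a representation of $K$, let $\lambda$ be a character of $1+J$, and let $I\subset J$ be an ideal. A summand $W$ is \emph{$(\lambda,I)$-scalar} for $\theta$ if there is a nonzero vector on which $Q_W(JI)$ acts by $\lambda\circ\det$.
\end{defn}

This property passes to smaller summands and to smaller ideals.

\begin{cor}\label{c:degree}
Let $\theta$ be an irreducible representation of $K$ and let $\lambda$ be a character of $1+J$. Suppose that $V$ is a sum of summands, each of which is $(\lambda,I)$-scalar for some ideal $I$ with $\ell(I)\le\delta$. Then $\dim\theta\le q^{n^2\delta}$.
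\end{cor}

\begin{proof}
After a twist we may assume that $\lambda=1$. The union of bases of the given summands contains a basis $v_1,\dots,v_n$ of $V$. Each $Rv_j$ is $(1,I_j)$-scalar with $\ell(I_j)\le\delta$. Take $\xi$ as in Lemma \ref{l:orbit}. By that lemma and \eqref{e:move}, $\xi$ is trivial on $\fq_{Rx_jv_j}(JI_j)$ for some $x_j\in K$. The vectors $x_jv_j$ again form a basis, by Nakayama's lemma, and Lemma \ref{l:dim} applies.
\end{proof}

\subsection{Row subgroups}
For a summand $S\subset V^*$ put $Q^S(I):=1+\Hom(V/S^\perp,IV)$ and $Q^S:=Q^S(J)$. The action on $V/S^\perp$ gives a surjection $Q^S(I)\to1+I\End(V/S^\perp)$, whose kernel we call $U^S(I)$. We define $(\lambda,I)$-scalar summands of $V^*$ by means of $Q^S(JI)$.

\begin{lem}\label{l:compare}
Let $\theta$ be an irreducible representation of $K$ and let $D\subset J$ be an ideal. Let $P\subset V$ and $S\subset V^*$ be summands such that the natural map $P\to V/S^\perp$ is an isomorphism. Suppose that
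\begin{enumerate}
\item[(a)] $Q^S(D)$ acts on some vector $v'\ne0$ through a character $\omega$ of $1+D\End(V/S^\perp)$;
\item[(b)] $E\neq0$ is a $Q_P(D)$-stable subspace on which $U_P(D)$ acts trivially.
\end{enumerate}
Then there are an isomorphism $\iota:P\to V/S^\perp$, congruent modulo $J$ to the natural one, and a nonzero vector of $E$ on which each $y\in Q_P(D)$ acts by $\omega(\iota\,y|_P\,\iota^{-1})$.
\end{lem}

\begin{proof}
Since $\theta$ is irreducible, there is $x\in K$ such that the linear form $v\mapsto\langle\theta(x)v,v'\rangle$ is nonzero on $E$. Let $\iota(w):=xw+S^\perp$. We have $V=P\oplus x^{-1}S^\perp$. Extend each $y\in1+D\End(P)$ by the identity on $x^{-1}S^\perp$. These elements form a complement to $U_P(D)$ in $Q_P(D)$. Moreover $xyx^{-1}$ lies in $Q^S(D)$ and induces $\iota y\iota^{-1}$ on $V/S^\perp$. Therefore
\[
\langle\theta(x)\theta(y)v,v'\rangle=\omega(\iota y\iota^{-1})\langle\theta(x)v,v'\rangle .
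\]
So the stated character of $Q_P(D)$ is a quotient of $E$, and hence a subrepresentation.
\end{proof}

\section{Power saving for character values}

\subsection{Main theorem}
We say that $g$ is \emph{exceptional} if $p=2$ and $\bar g^2$ is scalar.

\begin{thm}\label{t:main}
There is an absolute constant $c>0$ with the following property. Let $R$ be a finite commutative local ring and $n\ge3$. Let $G=\GL_n(R)$, or let $G=\SL_n(R)$ with $p\nmid n$. If $g\in G$ is not exceptional and $s=\supp(\bar g)$, then every irreducible character $\chi$ of $G$ satisfies
\[
|\chi(g)|\le\chi(1)^{1-cs/n^2}.
\]
\end{thm}

In \S\ref{s:red} we deduce this from the following estimate on the congruence kernel. The estimate itself is proved in \S\ref{s:proof} and does not depend on Theorem \ref{t:LT}.

\begin{thm}\label{t:K}
If $g$ is not exceptional, then $F_\theta(K)\le(\dim\theta)^{-s/(74n^2)}$ for every irreducible representation $\theta$ of $K$.
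\end{thm}

The limits of Theorem \ref{t:main} are described by the next result, which is proved in the appendix.

\begin{thm}\label{t:examples}
Fix a finite field $k$ of characteristic $p$ and $n\ge3$. In each case below there are finite commutative local $k$-algebras $R$ with residue field $k$, elements $g\in\GL_n(R)$ and irreducible characters $\chi$ of $\GL_n(R)$ of arbitrarily large degree with the stated property.
\begin{enumerate}
\item[(i)] $p$ is odd, $\bar g$ is a transvection, and $\chi(g)\ge\chi(1)^{1-5/n^2}$.
\item[(ii)] $p$ is odd, $n>20$ is even, $g=\diag(1_{n/2},-1_{n/2})$, and $\chi(g)\ge\chi(1)^{1-5/n}$.
\item[(iii)] $p=2$, $g$ is any given nonscalar element of $\GL_n(k)$ with scalar square, and $\chi(g)\ge\chi(1)/|\GL_n(k)|$.
\end{enumerate}
\end{thm}

Theorems \ref{t:main} and \ref{t:K} are trivial for $s=0$, so we assume that $s\ge1$ in the rest of this section.

\subsection{Reductions}\label{s:red}
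If $p\nmid n$, then $\SL_n(R)K=\SL_n(R)\times(1+J)$. It is therefore enough to prove Theorem \ref{t:main} for groups $G$ with $\SL_n(R)K\subset G\subset\GL_n(R)$. We fix such a group, assume that $g\in G$, and put $c_0:=\kappa/40$. We shall use twice the inequality
\begin{equation}\label{e:elem}
a+(1-a)y^2\le y\qquad\text{for }0<y\le1,\quad0\le a\le\min(1/4,y^2).
\end{equation}
It follows on multiplying $a(1+y)\le2a\le\sqrt a\le y$ by $1-y$.

\begin{lem}\label{l:residue}
Let $\pi$ be a representation of $G$ which is trivial on $K\cap\SL_n(R)$ and has no nonzero $\SL_n(R)$-invariant vector. Then $|\ph_\pi(g)|\le q^{-c_0s}$.
\end{lem}

\begin{proof}
Let $r:=\min(m,\lfloor n/3\rfloor)\ge s/5$, let $T:=Rt_1\oplus\dots\oplus Rt_r$, and let $H:=1+\Hom(V/T,T)$. Take $1+x\in H$ and put $z:=[g,1+x]\in\SL_n(R)$. By \eqref{e:comm} and $\bar T\cap\bar g\bar T=0$, we have $\rank\bar x\le\rank(\bar z-1)\le2r$. An eigenspace of $\bar z$ for an eigenvalue other than $1$ thus has codimension at least $n-2r\ge r$. Hence $\supp(\bar z)\ge\rank\bar x$.

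By Lemma \ref{l:F}(ii) and \eqref{e:field}, $|\ph_\pi(g)|^2$ is at most the mean of $q^{-\kappa\rank(\bar x)/2}$, where $\bar x$ is a uniformly distributed $r\times(n-r)$ matrix over $k$. Given the preceding rows, each row lies in their span with probability at most $q^{2r-1-n}\le q^{-2}$. By \eqref{e:elem} the mean is at most
\[
\big(q^{-2}+(1-q^{-2})q^{-\kappa/2}\big)^r\le q^{-\kappa r/4}\le q^{-2c_0s}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:gluck}
If $\pi$ is an irreducible representation of $G$ with $\dim\pi>1$, then $|\ph_\pi(g)|\le q^{-c_0s/2}$.
\end{prop}

\begin{proof}
For an ideal $L\subset J$ let $N(L)$ be the kernel of the surjection $\SL_n(R)\to\SL_n(R/L)$. Choose $L$ maximal such that $\pi$ is trivial on $N(L)$. If $L=J$, then Lemma \ref{l:residue} applies, since $G/\SL_n(R)$ is abelian.

Otherwise choose $L\subset L'\subset J$ with $L'/L\cong k$. Then $N(L')/N(L)\cong\mathfrak{sl}_n(k)$, and $G$ acts on this group by conjugation through $G/K$. By Clifford's theorem, the characters of $\mathfrak{sl}_n(k)$ occurring in $\pi$ form one $G$-orbit $X$ and have equal multiplicities. They are nontrivial by the choice of $L$. Thus $|\ph_\pi(g)|\le\ph_{\C[X]}(g)$.

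For distinct $i,j,l$ and $\alpha\in k$ we have $(1+\alpha E_{ij})E_{jl}(1+\alpha E_{ij})^{-1}-E_{jl}=\alpha E_{il}$, and the $\SL_n(k)$-conjugates of these matrices span $\mathfrak{sl}_n(k)$ additively. So $\SL_n(k)$ has no fixed point in $X$. By the dimension bound preceding \eqref{e:field}, each of its orbits has at least $q^{n-1}$ points. The $\SL_n(k)$-invariants therefore make up a proportion $a\le q^{1-n}\le\min(1/4,q^{-s})$ of $\C[X]$. Applying Lemma \ref{l:residue} to their orthogonal complement gives $\ph_{\C[X]}(g)\le a+(1-a)q^{-c_0s}$. We conclude by \eqref{e:elem}.
\end{proof}

\begin{proof}[Proof that Theorem \ref{t:K} implies Theorem \ref{t:main}]
Let $\pi$ afford $\chi$. We may assume that $\chi(1)>1$. By Lemma \ref{l:F}(ii), some irreducible constituent $\theta$ of $\pi|_K$ has $|\ph_\pi(g)|^2\le F_\theta(K)$. Thus $|\ph_\pi(g)|\le(\dim\theta)^{-s/(148n^2)}$. Put $c:=\frac12\min(c_0/2,1/148)$ and multiply this bound by that of Proposition \ref{p:gluck}. We obtain
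\[
|\ph_\pi(g)|^2\le\big(q^{n^2}\dim\theta\big)^{-2cs/n^2}.
\]
The theorem follows, because $\chi(1)\le[G:K]\dim\theta\le q^{n^2}\dim\theta$.
\end{proof}

\subsection{Main estimates}
In this subsection $t\in V$ is a column such that $\bar t,\bar g\bar t$ are independent, and $P:=P_t$. The group $Q_P$ contains both $Q_t$ and $gQ_tg^{-1}=Q_{gt}$.

\begin{prop}\label{p:plane}
Let $W$ be a summand containing $P$ and $gt_1,\dots,gt_m$. Let $\eps\ge0$, and let $\tau$ be a representation of $Q_W$ with $F_\tau(Q_t)\ge q^{-m\eps}$. Then there are an irreducible subrepresentation $\rho$ of $\tau|_{Q_P}$ and an ideal $I\subset J$ such that
\[
F_\rho(Q_t)\ne0,\qquad\ell(I)\le2\eps,\qquad\rho\text{ is trivial on }U_P(JI).
\]
\end{prop}

\begin{proof}
For a character $\beta$ of $U_P$ define an $R$-module and an ideal by
\[
P_\beta:=\{v\in JP\mid\beta(1+v\omega)=1\text{ for all }\omega\in JP^\perp\},\qquad
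I_\beta:=\{x\in J\mid xP\subset P_\beta\}.
\]
Then $I_\beta$ is the largest ideal $I\subset J$ such that $\beta$ is trivial on $U_P(JI)$. In particular it does not change when $\beta$ is conjugated by the stabilizer of $P$. The map $x\mapsto(xt,xgt)$ shows that
\begin{equation}\label{e:index}
[J:I_\beta]\le[JP:P_\beta]^2 .
\end{equation}
Write $\tau=\tau'\oplus\tau''$, where $\tau'$ is the sum of the $\beta$-eigenspaces of $U_P$ with $\ell(I_\beta)>2\eps$, and $\tau''$ is the sum of the others. Both are stable under the stabilizer of $P$ in $Q_W$. We claim that
\begin{equation}\label{e:claim}
F_{\tau'}(Q_t)<q^{-m\eps}\qquad\text{if }\tau'\ne0 .
\end{equation}
Granting this, some irreducible $Q_P$-subrepresentation $\rho$ of $\tau''$ has $F_\rho(Q_t)\neq0$. The characters of $U_P$ in $\rho$ are conjugate, so they have a common ideal $I=I_\beta$. This proves the proposition.

To prove \eqref{e:claim}, let $z=1+a\in Q_P$ and $b\in\Hom(V/P,JW)$. The element $y:=1+b$ of $Q_W$ fixes $P$ pointwise, and $ba=0$. Hence
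\[
y^{-1}zy=1+a+ab=(1+ab)z .
\]
So $\ph_{\tau'}$ is constant on $U_zz$, where $U_z:=1+a\Hom(V/P,JW)$ is a subgroup of $U_P$. Averaging over this coset, we find that $\tr\tau'(z)$ is the trace of the product of $\tau'(z)$ with the projection onto the $U_z$-invariants. Thus $|\ph_{\tau'}(z)|\le\dim(\tau')^{U_z}/\dim\tau'$. Now take $z=[g,h]$ and average over $h\in Q_t$. This gives
\[
F_{\tau'}(Q_t)\le\max_\beta\ \frac{\#\{h\in Q_t\mid\beta\text{ is trivial on }U_{[g,h]}\}}{|Q_t|},
\]
where $\beta$ runs over the characters occurring in $\tau'$.

Write $h=1+t\sigma$ with $\sigma\in JV^*$. By \eqref{e:comm}, $a=(gt\sigma g^{-1}-t\sigma)h^{-1}$. Taking $b=hgt_i\omega$ with $\omega\in JP^\perp$, we see that $\beta$ can be trivial on $U_{[g,h]}$ only if
\[
(\sigma t_i)\,gt-(\sigma gt_i)\,t\in P_\beta\qquad(1\le i\le m).
\]
For uniformly distributed $\sigma$, these $m$ vectors are independent and uniformly distributed in $JP$, by Lemma \ref{l:ti}. So the proportion above is at most $[JP:P_\beta]^{-m}$. By \eqref{e:index} this is at most $q^{-m\ell(I_\beta)/2}<q^{-m\eps}$.
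\end{proof}

The proposition reduces the action of $Q_P(JI)$ to that of a group of $2\times2$ matrices. The next lemma describes this action. We call $\bar g$ \emph{quadratic} if its minimal polynomial has degree $2$.

\begin{lem}\label{l:structure}
Let $D\subset J$ be an ideal, and let $\rho$ be an irreducible representation of $Q_P$ which is trivial on $U_P(D)$ and has $F_\rho(Q_t)\ne0$. There are an ideal $L\subset D$ and a character $\lambda$ of $1+J$ such that $\rho':=\rho\otimes(\lambda\circ\det)^{-1}$ is trivial on $Q_P(L)$ and the following hold.
\begin{enumerate}
\item[(i)] If $t$ is regular, then $L=D$.
\item[(ii)] If $\bar g$ is quadratic and $L\ne D$, then $D/L$ has a unique simple submodule $(L+Rx_0)/L$, and there is a nonscalar $u\in k[\bar g]$ such that
\[
\rho'(1+x_0a)=\psi(\tr(u\bar a))\qquad\text{for all }a\in\Hom(V,P).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $L\subset D$ maximal such that $Q_P(L)$ acts by $\lambda\circ\det$ for some character $\lambda$ of $1+J$. Put $L':=\{x\in D\mid Jx\subset L\}$, so that $L'/L$ is the socle of $D/L$. The group $Q_P(L')/Q_P(L)$ is isomorphic to $\fq_P(L')/\fq_P(L)$ and is central in $Q_P/Q_P(L)$. So it acts in $\rho'$ by scalars. These scalars are trivial on $U_P(L')$. Hence there is a $k$-linear map $u:L'/L\to\End(\bar P)$ such that
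\[
\rho'(1+xa)=\psi\big(\tr(u(x)\,\bar a|_{\bar P})\big)\qquad(x\in L',\ a\in\Hom(V,P)).
\]
We have $\det(1+xa)\equiv1+x\tr a\pmod L$. If $u(x)$ were scalar for some $x\notin L$, then $Q_P(L+Rx)$ would act by a character of the determinant, contrary to the choice of $L$. So $u$ embeds $L'/L$ in $\End(\bar P)/k$.

Apply Lemma \ref{l:F}(iv) to $h=1+xt\sigma$, for all $\sigma\in V^*$. It gives $\bar\sigma\bar g^{-1}u(x)\bar g\bar t=\bar\sigma u(x)\bar t$ for all $\sigma$, that is,
\[
u(x)\bar g\bar t=\bar g\,u(x)\bar t .
\]
Writing $u(x)\bar t=\alpha\bar t+\gamma\bar g\bar t$, we conclude that $u(x)$ is the restriction of $\alpha+\gamma\bar g$ to $\bar P$. If $t$ is regular, then $\bar g^2\bar t\notin\bar P$ and so $\gamma=0$. In this case the socle of $D/L$ vanishes, which proves (i). If $\bar g$ is quadratic, the socle embeds in the line $k[\bar g]/k$, which proves (ii).
\end{proof}

\begin{rem}\label{r:rows}
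Let $\vartheta$ be the transpose-inverse automorphism of $\GL_n(R)$. It exchanges column and row subgroups, and it preserves supports and degrees of minimal polynomials. For a representation $\theta$ of $K$, the pairs $(\theta,g)$ and $(\theta\circ\vartheta,\vartheta(g))$ have the same value of $F(K)$. Applying Proposition \ref{p:plane} with $W=V$ and Lemma \ref{l:structure} to the second pair, we obtain their versions for a row $\sigma$. In these, $P$ is replaced by $S_\sigma:=R\sigma\oplus R\sigma g^{-1}$, the groups $Q_P$ and $U_P$ by $Q^{S_\sigma}$ and $U^{S_\sigma}$, and $\Hom(V,P)$ by $\Hom(V/S_\sigma^\perp,V)$.
\end{rem}

\subsection{Proof of Theorem \ref{t:K}}\label{s:proof}
We may assume that $F_\theta(K)=q^{-m\eps}$ with $0\le\eps<\infty$. Since $m\ge s/2$, it suffices to show that
\begin{equation}\label{e:goal}
\dim\theta\le q^{37n^2\eps}.
\end{equation}
By Lemma \ref{l:F}(i) we have $F_\theta(H)\ge q^{-m\eps}$ for every subgroup $H\subset K$. So Proposition \ref{p:plane} applies to $\theta$, with $W=V$, for all the columns and rows considered below.

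\medskip\noindent
\textbf{Case 1: $\bar g$ is not quadratic.}
By Proposition \ref{p:plane} and Lemma \ref{l:structure}(i), for each regular column $t$ the summand $P_t$ is $(\lambda_t,I_t)$-scalar, for some $\lambda_t$ and some $I_t$ with $\ell(I_t)\le2\eps$. By Remark \ref{r:rows}, there is a similar pair $(\lambda_\sigma,I_\sigma)$ for $S_\sigma$ whenever $\sigma$ is a regular row.

Suppose that $t$ and $\sigma$ are linked. Then one of $\sigma,\sigma g^{-1}$ takes a unit value on one of $t,gt$. Lemma \ref{l:compare}, applied to the summands of rank one spanned by this row and this column, shows that $\lambda_t=\lambda_\sigma$ on $1+J(I_t\cap I_\sigma)$.

Fix a regular row $\sigma$. For a regular column $t$, take $\sigma'$ and $t'$ as in Lemma \ref{l:linked}(ii). Then $P_t$ is $(\lambda_\sigma,I)$-scalar with $I=I_t\cap I_{\sigma'}\cap I_{t'}\cap I_\sigma$, and $\ell(I)\le8\eps$. By Lemma \ref{l:linked}(i) and Corollary \ref{c:degree}, we get $\dim\theta\le q^{8n^2\eps}$.

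\medskip\noindent
\textbf{Case 2: $\bar g$ is quadratic.}
Write $\bar g^2=\mu\bar g-\nu$ with $\mu\in k$ and $\nu\in k^\times$, so that $\bar g^{-1}=\nu^{-1}(\mu-\bar g)$. Choose a row $\sigma$ with $\sigma t_i=0$ and $\sigma gt_i=1$ for all $i$. Put
\[
S:=S_\sigma,\qquad\cT:=\{t\in V\mid\sigma t=0,\ \sigma gt=1\}.
\]
For $t\in\cT$ the matrix of values of $\bar\sigma,\bar\sigma\bar g^{-1}$ on $\bar t,\bar g\bar t$ is $\left(\begin{smallmatrix}0&1\\-\nu^{-1}&0\end{smallmatrix}\right)$. So $S$ and $P_t$ are summands of rank two, and $P_t\to V/S^\perp$ is an isomorphism. The spaces $\bar P_t$ and $\bar S^\perp$ are $\bar g$-stable, and the reduction of this isomorphism commutes with $\bar g$. The $P_t$ with $t\in\cT$ span $V$, because $\cT$ is the translate by $t_1$ of a complement to $P_{t_1}$. The rest of the proof consists of five steps.

\medskip
(1) \emph{A Gorenstein quotient of $R$.} Apply the row versions of Proposition \ref{p:plane} and Lemma \ref{l:structure} to $\sigma$. They give an ideal $I_0$ with $\ell(I_0)\le2\eps$, an ideal $L_0\subset D_0:=JI_0$ and a character $\lambda$. We twist $\theta$ so that $\lambda=1$.

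If $L_0=D_0$, put $L=L^+:=J$ and let $\Psi$ be the trivial character of $J\End(V)$. Otherwise let $x_0$ and $u$ be as in Lemma \ref{l:structure}(ii), and let $L$ be an ideal which is maximal subject to $L\cap D_0=L_0$. An ideal strictly containing $L$ meets $D_0$ in an ideal strictly containing $L_0$, so it contains $x_0$. Thus $L^+/L$ is the unique minimal ideal of $R/L$, where $L^+:=L+Rx_0\subset J$. Also $L^+\cap D_0=L_0+Rx_0$. For a free module $M$ define the leading term map
\[
\lead:L^+M\to\bar M,\qquad\lead(v+x_0w):=\bar w\quad(v\in LM,\ w\in M),
\]
and put $\Psi(a):=\psi(\tr(u\lead(a)))$ for $a\in L^+\End(V)$.

In both cases we have $JL^+\subset L$, the additive character $\Psi$ of $L^+\End(V)$ is trivial on $L\End(V)$, and
\begin{equation}\label{e:Psi}
\Psi(xay)=\Psi(a)\qquad(x,y\in K).
\end{equation}
Moreover $\theta$ has a nonzero vector on which $Q^S(L^+\cap D_0)$ acts by the character $1+a\mapsto\Psi(a)$, which is trivial on $U^S(L^+\cap D_0)$.

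\medskip
(2) \emph{Let $t\in\cT$ and let $I\subset I_0$ be an ideal. Let $\rho$ be a nonzero subrepresentation of $\theta|_{Q_{P_t}}$ which is trivial on $U_{P_t}(JI)$. Then $\rho$ contains a vector $v\ne0$ with}
\[
\theta(1+a)v=\Psi(a)v\qquad\text{\emph{for all} }a\in\fq_{P_t}(L^+\cap JI).
\]
This is Lemma \ref{l:compare} with $D=L^+\cap JI$. Indeed, the trace in the definition of $\Psi$ can be computed on $\bar V/\bar S^\perp$ for elements of $Q^S(D)$, and on $\bar P_t$ for elements of $Q_{P_t}(D)$. The two characters correspond under $\iota$, because $\bar\iota$ commutes with $u\in k[\bar g]$.

\medskip
(3) \emph{It suffices to prove that $\ell(L^+)\le33\eps$.} For $t\in\cT$, let $I_t$ be the ideal given by Proposition \ref{p:plane}. By (2) and $JL^+\subset L$, the summand $P_t$ is $(1,I_t\cap I_0\cap L^+)$-scalar. If $\ell(L^+)\le33\eps$, then $\ell(I_t\cap I_0\cap L^+)\le37\eps$, and \eqref{e:goal} follows from Corollary \ref{c:degree}.

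If $L_0=D_0$, then $\ell(L^+)=0$ and we are done. We assume from now on that $L_0\ne D_0$. Put
\[
T:=\bigoplus_{i=1}^mRt_i,\qquad W:=T\oplus gT=\bigoplus_{i=1}^mP_{t_i}.
\]

\medskip
(4) \emph{There are representations $\tau_1,\tau_2$ of $Q_W$ such that}
\begin{equation}\label{e:tau1}
\tau_1(1+a)=\Psi(a)\quad\text{\emph{for all} }a\in\fq_W(L^+),\qquad F_{\tau_1\otimes\tau_2}(Q_T)\ge q^{-33m^2\eps}.
\end{equation}
Choose an irreducible subrepresentation $\tau$ of $\theta|_{Q_W}$ with $F_\tau(Q_T)\ge q^{-m\eps}$. Then $F_\tau(Q_{t_i})\ge q^{-m\eps}$ for each $i$. Apply Proposition \ref{p:plane} to $\tau$ and $t_i$, intersect the resulting ideal with $I_0$, and use (2). We obtain an ideal $I_i$ with $\ell(I_i)\le4\eps$ and a nonzero vector of $\tau$ on which $Q_{P_{t_i}}(L^+\cap JI_i)$ acts by $1+a\mapsto\Psi(a)$.

Let $\xi$ be the character of $\fq_W$ attached to $\tau$ by Lemma \ref{l:orbit}. By that lemma, \eqref{e:move} and \eqref{e:Psi}, there are $x_i\in Q_W$ such that $\xi=\Psi$ on $\fq_{P_i}(L^+\cap JI_i)$, where $P_i:=x_iP_{t_i}$. By Nakayama's lemma $W=\bigoplus_iP_i$. Put $\fb:=\bigoplus_i\fq_{P_i}(JI_i)$. Then
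\[
\fb\cap\fq_W(L^+)=\bigoplus_i\fq_{P_i}(L^+\cap JI_i),
\]
and $\xi$ agrees with $\Psi$ on this group. So there is a character $\xi_1$ of $\fq_W$ which equals $\xi$ on $\fb$ and equals $\Psi$ on $\fq_W(L^+)$. Put $\xi_2:=\xi\xi_1^{-1}$ and $\tau_2:=\cM_{\xi_2}$. As $\xi_2$ is trivial on $\fb$, Lemma \ref{l:dim} with $r=2m$ gives
\[
d:=\dim\tau_2\le q^{16m^2\eps}.
\]
Since $f_\xi=f_{\xi_1}f_{\xi_2}$, the image of the multiplication map $\cM_{\xi_1}\otimes\cM_{\xi_2}\to\C[Q_W]$ contains $\cM_\xi$. Hence $\tau$ embeds in $\tau_1\otimes\tau_2$ for some irreducible $\tau_1\subset\cM_{\xi_1}$. The first property in \eqref{e:tau1} holds on all of $\cM_{\xi_1}$, by \eqref{e:translate} and \eqref{e:Psi}. For the second, note that $\tau_1$ embeds in $\tau\otimes\tau_2^*$, so that $\dim(\tau_1\otimes\tau_2)\le d^2\dim\tau$. Since $F$ is nonnegative on every constituent,
\[
F_{\tau_1\otimes\tau_2}(Q_T)\ge d^{-2}F_\tau(Q_T)\ge q^{-32m^2\eps-m\eps}\ge q^{-33m^2\eps}.
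\]

\medskip
(5) \emph{We have $F_{\tau_1\otimes\tau_2}(Q_T)\le q^{-m^2\ell(L^+)}$.} Choose rows $\sigma_1,\dots,\sigma_m$ with $\sigma_jt_i=0$ and $\sigma_jgt_i=\delta_{ij}$. For $C=(c_{ij})\in\Mat_m(J)$ put
\[
h_C:=1+\sum_{i,j}c_{ij}t_i\sigma_j\in Q_T .
\]
The map $C\mapsto h_C$ is an injective homomorphism. We shall show that
\begin{equation}\label{e:vanish}
\tr\tau_1([g,h_C])=0\qquad\text{if }C\notin\Mat_m(L^+).
\end{equation}
Then (5) follows from Lemma \ref{l:F}(iii), with $X$ the set of the $h_C$ as $C$ runs over representatives of $\Mat_m(J)/\Mat_m(L^+)$.

Let $C\notin\Mat_m(L^+)$ and $z:=[g,h_C]=1+a$. The submodule of $\Mat_m(R/L)$ generated by $C$ contains a simple submodule. So there is $r\in R$ with $rC\in\Mat_m(L^+)$ and $(\gamma_{ij}):=\lead(rC)\neq0$. Necessarily $r\in J$. By \eqref{e:comm} we have $ra\in\fq_W(L^+)$ and
\[
Y:=\lead(ra)=\sum_{i,j}\gamma_{ij}\big(\bar g\bar t_i\bar\sigma_j\bar g^{-1}-\bar t_i\bar\sigma_j\big).
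\]
Since $\bar\sigma_j\bar g^{-1}\bar t_i=-\nu^{-1}\delta_{ij}$, we find that $Y\bar t_j=-\nu^{-1}\sum_i\gamma_{ij}\bar g\bar t_i$ and $Y\bar g\bar t_j=-\sum_i\gamma_{ij}\bar t_i$. Therefore
\[
(\bar gY-Y\bar g)\,\bar t_j=\sum_i\gamma_{ij}\big(2\bar t_i-\mu\nu^{-1}\bar g\bar t_i\big).
\]
As $g$ is not exceptional, $2$ and $\mu$ do not both vanish in $k$. So this vector is nonzero for some $j$. Thus $Y$ does not commute with $\bar g$ on $\bar W$. It does not commute with $u$ there either, since $u$ is a nonscalar element of $k+k\bar g$.

For $b\in\Hom(V,W)$ put $y:=1+rb\in Q_W$. Then $[z,y]-1=r(ab-ba)(yz)^{-1}$ lies in $\fq_W(L^+)$ and has leading term $Y\bar b-\bar bY$. By \eqref{e:tau1}, $\tau_1([z,y])$ is the scalar
\[
\zeta:=\psi\big(\tr\big((uY-Yu)\bar b\,|\,\bar W\big)\big).
\]
The restriction of $\bar b$ to $\bar W$ is arbitrary, so we can choose $b$ with $\zeta\ne1$. Taking traces in $\tau_1(z)=\zeta\,\tau_1(yzy^{-1})$ gives \eqref{e:vanish}.

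\medskip
Steps (4) and (5) give $\ell(L^+)\le33\eps$. By (3), this completes the proof of Theorem \ref{t:K}, and with it that of Theorem \ref{t:main}.\qed

\section{Miscellanies}

\subsection{Arbitrary commutative rings}
A finite commutative ring is a product of local rings, and an irreducible character of a product of groups is a product of irreducible characters. The bound in Theorem \ref{t:main} has no multiplicative constant, so it passes to products. It therefore holds over every finite commutative ring, provided that its hypotheses hold for each local factor and $s$ is the least support of $g$ over the residue fields. The following special case concerns infinite groups.

\begin{cor}
Let $n\ge3$ and let $A$ be a commutative ring in which $2n$ is invertible. Let $\gamma\in\SL_n(A)$ be nonscalar modulo every maximal ideal. If an irreducible representation of $\SL_n(A)$ factors through $\SL_n(A/\mathfrak a)$ for an ideal $\mathfrak a$ of finite index, then its character satisfies $|\chi(\gamma)|\le\chi(1)^{1-c/n^2}$.
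\end{cor}

\begin{proof}
The group $\SL_n(A/\mathfrak a)$ is generated by elementary matrices, so it is a quotient of $\SL_n(A)$. Apply Theorem \ref{t:main} to each local factor of $A/\mathfrak a$.
\end{proof}

For example, one may take $A=\Z[\frac1{2n}][x_1,\dots,x_d]$ and $\gamma=1+E_{12}$. The exponent does not depend on $d$.

\subsection{Open questions}
For odd $p$, Theorems \ref{t:main} and \ref{t:examples} determine the order of the best saving for $s=1$ and for $s=n/2$. We have not determined it for the other values of $s$. The rings in Theorem \ref{t:examples} need an unbounded number of generators, so these examples do not exclude a better saving when that number is bounded. It is also natural to ask for versions of Theorem \ref{t:main} for $\SL_n(R)$ with $p\mid n$ and for the other Chevalley groups. Their congruence kernels are not of the form $1+\fq$ in any evident way, so a substitute for \S\ref{s:orbits} would be needed.

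\appendix
\section{Three families of examples}

We prove Theorem \ref{t:examples}. In all three cases the character value is a number of fixed points.

Let $A_0$ be $k$ or $k[\varepsilon]/(\varepsilon^2)$, and let $M$ be a free $A_0$-module of rank $N$. For $\xi=(\xi_{ij})\in\Mat_n(\End_{A_0}M)$ define an endomorphism $\partial$ of $\Mat_n(M)$ by
\[
(\partial x)_{il}:=\sum_j\big(\xi_{jl}(x_{ij})-\xi_{ij}(x_{jl})\big).
\]
For $B\in\Mat_n(A_0)$ and $x\in\Mat_n(M)$ write $(\ad B)x:=Bx-xB$. If $\xi\in\Mat_n(A_0)$, then $\partial=-\ad\xi$.

\begin{prop}\label{p:construct}
Suppose that $g\in\GL_n(A_0)$ commutes with $\xi$. Then there are a finite commutative local ring $R\supset A_0$ with residue field $k$ and an irreducible character $\chi$ of $\GL_n(R)$ such that
\[
\chi(1)\ge|\im\partial|,\qquad\frac{\chi(g)}{\chi(1)}\ge\frac1{|\GL_n(A_0)|\cdot|\im(\ad g\circ\partial)|}.
\]
\end{prop}

\begin{proof}
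Let $A:=A_0\oplus M$ with $M^2=0$. Make $E:=\End_{A_0}(M)\oplus M$ into an $A$-module by letting $x\in M$ act as $(\phi,y)\mapsto(0,\phi(x))$. Let $\hat E$ be the Pontryagin dual of $E$, and put $R:=A\oplus\hat E$ with $\hat E^2=0$. Then $\GL_n(R)=\GL_n(A)\ltimes\Mat_n(\hat E)$. The trace pairing identifies the character group of $\Mat_n(\hat E)$ with $\Mat_n(E)$, compatibly with conjugation by $\GL_n(A)$.

Let $\Omega\subset\Mat_n(E)$ be the $\GL_n(A)$-orbit of $\xi$ and let $Z$ be the stabilizer of $\xi$. Extend the character $\xi$ to $Z\ltimes\Mat_n(\hat E)$, trivially on $Z$, and induce it to $\GL_n(R)$. By Clifford theory the induced character $\chi$ is irreducible. Its restriction to $\GL_n(A)$ is the permutation character of $\Omega$.

For $x\in\Mat_n(M)$ we have $(1+x)\xi(1+x)^{-1}=\xi+\partial x$. So $\Omega$ contains $\xi+\im\partial$, and $|\Omega|\le|\GL_n(A_0)|\cdot|\im\partial|$. The element $g$ fixes $\xi+y$ exactly when $(\ad g)y=0$. It therefore has at least $|\im\partial|/|\im(\ad g\circ\partial)|$ fixed points in $\Omega$.
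\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}]
In each case we let $N\to\infty$, while $|\GL_n(A_0)|$ stays fixed. Ranks are taken over $k$.

(i) Let $A_0=k[\varepsilon]/(\varepsilon^2)$. Let $e:=E_{12}$, and let $B$ be a diagonal idempotent of rank $\lfloor n/2\rfloor$ whose first two diagonal entries vanish. Then $eB=Be=0$. Take
\[
g:=1+e+\varepsilon B,\qquad\xi:=e-\varepsilon B .
\]
As a $k$-linear map, $\partial=-\ad e+\varepsilon\ad B$ has $N$ copies of $\ad B|_{\Mat_n(k)}$ as one of its blocks. So its rank is at least $2\lfloor n/2\rfloor\lceil n/2\rceil N\ge(n^2-1)N/2$. On the other hand
\[
\ad g\circ\partial=-(\ad e+\varepsilon\ad B)(\ad e-\varepsilon\ad B)=-(\ad e)^2
\]
is the map $x\mapsto2exe$, of rank $2N$. Proposition \ref{p:construct} gives
\[
\chi(g)\ge|\GL_n(A_0)|^{-1}\chi(1)^{1-4/(n^2-1)}.
\]
Since $4/(n^2-1)<5/n^2$, the assertion holds for large $N$.

(ii) Let $A_0=k$ and $n=2r$. Let $M$ be a direct sum of copies of the exterior algebra of $k^r$. Exterior multiplication by a basis and contraction with the dual basis give operators $a_i,b_i$ on $M$, for $1\le i\le r$, with $a_ib_j+b_ja_i=\delta_{ij}$. Take $\xi:=\diag(\xi',\xi'')$, where
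\[
\xi'_{ij}:=a_ib_j,\qquad\xi''_{ij}:=a_jb_i .
\]
This matrix commutes with $g$. Define endomorphisms $\Phi_0,\Phi_1$ of $M^r$ by
\[
(\Phi_0v)_i:=a_i\sum_jb_jv_j,\qquad(\Phi_1v)_i:=\sum_ja_jb_iv_j=v_i-b_i\sum_ja_jv_j .
\]
Both $\Phi_0$ and $\Phi_1-1$ factor through $M$, so they have rank at most $N$. The map $\partial$ preserves the four $r\times r$ blocks of $\Mat_n(M)$. It acts on them by
\[
\begin{pmatrix}\Phi_1^{\mathrm{row}}-\Phi_0^{\mathrm{col}}&\ \Phi_0^{\mathrm{row}}-\Phi_0^{\mathrm{col}}\\[2pt]
\Phi_1^{\mathrm{row}}-\Phi_1^{\mathrm{col}}&\ \Phi_0^{\mathrm{row}}-\Phi_1^{\mathrm{col}}\end{pmatrix},
\]
where a superscript indicates that the operator is applied to every row or to every column. Up to an error of rank at most $nN$ on each block, $\partial$ is thus $\pm1$ on the diagonal blocks and $0$ on the other two. Hence $\rank\partial\ge2(r^2-n)N=n(n-4)N/2$. Since $\ad g$ vanishes on the diagonal blocks, $\rank(\ad g\circ\partial)\le2nN$. Proposition \ref{p:construct} gives
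\[
\chi(g)\ge|\GL_n(k)|^{-1}\chi(1)^{1-4/(n-4)},
\]
and $4/(n-4)<5/n$ for $n>20$.

(iii) Let $A_0=k$ and $\xi:=g$. Since $g$ is not scalar, $\rank\partial\ge N$. In characteristic $2$ we have $\ad g\circ\partial=(\ad g)^2=\ad(g^2)=0$, and the assertion follows from Proposition \ref{p:construct}.
\end{proof}

\end{document}
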